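\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rrem}{\rho_{\mathrm{rem}}}
\newcommand{\rres}{\rho_{\mathrm{res}}}
\newcommand{\rmix}{\rho_{\mathrm{mix}}}

\title{Online Knapsack with Reservation, Cancellation, and Removal Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online simple knapsack problem with reservation costs, the decision on an item can be deferred for a fraction $\alpha$ of its size. The optimal competitive ratio is known if this fee is the same for used and unused reservations. We determine it when a used reservation costs a fraction $\alpha$, an unused one a fraction $\beta$, and the removal of a packed item a fraction $\gamma$, for all $0\le\alpha<1$, $\beta>0$, and $0<\gamma\le\infty$. The formula contains the known tight bounds for paid reservation, paid removal, and their combination, and it settles the open variant with refunds. For randomized algorithms, the ratio is exactly $2$ throughout this range.

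We then allow items with arbitrary values and a single fee $\alpha$. Here the known bounds differ by a factor that tends to $8$ as $\alpha$ approaches the threshold $1/2$ of competitiveness. We determine the exact ratio for $0.474\le\alpha<1/2$ and come within a factor of $7/3$ for all $\alpha\ge1/6$ below the threshold.
\end{abstract}

\section{Introduction}

An online algorithm has to answer each request before it sees the next one. Its quality is measured by the \emph{competitive ratio} \cite{ST85}, the worst-case quotient of the offline optimum and its own gain. In the \emph{online simple knapsack problem}, the requests are items of size at most $1$, and the aim is to fill a knapsack of capacity $1$. If all decisions are final, no deterministic algorithm has a bounded ratio \cite{MV95}.

B\"ockenhauer, Burjons, Frei, Hromkovi\v{c}, Lotze, and Rossmanith \cite{BBFHLR} let the algorithm \emph{reserve} an item $x$ at cost $\alpha x$ and decide on it when the input has ended. They found the optimal deterministic ratio for every $0<\alpha<1$. It equals $2$, $(1+\sqrt{5-4\alpha})/(2(1-\alpha))$, $2+\alpha$, and $1/(1-\alpha)$ on four consecutive intervals. In their model, the fee does not depend on what becomes of the item. A deposit, by contrast, is returned when the booking is used, and a cancellation may be penalized. They proposed the variant with refunds as an open direction.

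A second way to soften decisions is to allow the \emph{removal} of packed items. Iwama and Taketomi \cite{IT02} solved the case of free removal, and Han, Kawase, and Makino \cite{HKM14} that of proportional removal costs. Burjons et al.\ \cite{BGLMR23} combined reservation with free removal. The work closest to ours is by B\"ockenhauer, Komm, Skodinis, Stocker, and Whittington \cite{BKSSW26}. They determined the ratio for paid reservation together with paid removal, again with one reservation fee, and discovered that mixing the two mechanisms can beat both.

With randomization and neither mechanism, the optimal ratio is $2$, and one random bit suffices \cite{BKKR14,HKM15}. Free removal allows randomized ratios below $2$, and the optimal one is open \cite{HKM15,GGHKK26}. Finally, Burjons and Gehnen \cite{BG25} studied reservation for items with arbitrary values, where the fee is a fraction $\alpha$ of the value. They showed that a bounded ratio is possible exactly for $\alpha<1/2$, and gave the lower and upper bounds
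\[
L(\alpha)=\frac{2\bigl(1-\alpha+\sqrt{\alpha(2-3\alpha)}\bigr)}{(1-2\alpha)^2}
\qquad\text{and}\qquad
U(\alpha)=\frac{2\bigl(2\sqrt{\alpha}+\sqrt{1+2\alpha}\bigr)^2}{(1-2\alpha)^2}.
\]

\subsection{Our Contributions}

We charge a fraction $\alpha$ for a reservation that is used, a fraction $\beta$ for one that is cancelled, and a fraction $\gamma$ for a removal. The value $\gamma=\infty$ forbids removal.

\begin{theorem}\label{thm:main}
Let $0\le\alpha<1$, $\beta>0$, and $0<\gamma\le\infty$. With the quantities of Table~\ref{tab:ratios}, the optimal deterministic competitive ratio for the simple knapsack problem is
\[
\rho^*=\max\Bigl\{2,\ \min\bigl\{\rrem,\ \max\{\rho_0,\ \min\{2+\beta,\ \rres,\ \rmix\}\}\bigr\}\Bigr\}.
\]
The optimal randomized competitive ratio against an oblivious adversary is $2$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The terms of Theorem~\ref{thm:main}. For $\rho\ge2$, the last column is equivalent to $\rho$ being at least the term. If $\gamma=\infty$, then $\rrem=\rmix=\infty$.}
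\label{tab:ratios}
\medskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\hline
Term & Value & Condition\\
\hline
$\rho_0$ & $1+\frac{\max\{\alpha,\beta\}}{1-\alpha}$ & $\max\{\alpha,\beta\}\le(\rho-1)(1-\alpha)$\\
$\rrem$ & $\frac{1+\gamma+\sqrt{\gamma^2+2\gamma+5}}{2}$ & $1+\gamma\le(\rho-1)(\rho-\gamma)$\\
$\rres$ & $\frac{1-\alpha+\beta+\sqrt{(1-\alpha+\beta)^2+4(1-\alpha)}}{2(1-\alpha)}$ & $1+\beta\le(\rho-1)(\rho(1-\alpha)-\beta)$\\
$\rmix$ & $\frac{1+\gamma+\sqrt{(1-\gamma)^2+4(1+\beta)}}{2}$ & $1+\beta\le(\rho-1)(\rho-\gamma)$\\
\hline
\end{tabular}
\end{table}

The case $\beta=\alpha$, $\gamma=\infty$ is the main theorem of \cite{BBFHLR}, and the case $\beta=\alpha$ is the result of \cite{BKSSW26} for positive costs. With a full refund and no removal, that is, for $\alpha=0$ and $\gamma=\infty$, we obtain
\[
\rho^*=\max\Bigl\{2,\ \tfrac12\bigl(1+\beta+\sqrt{\beta^2+2\beta+5}\bigr)\Bigr\}.
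\]
This is also the ratio of \cite{HKM14} for removal at cost $\beta$. Refundable reservations are thus exactly as strong as paid removal, although the reserve has no capacity limit. For $\beta>\alpha$, the term $1+\beta/(1-\alpha)$ gives a further regime, in which the adversary presents a long sequence of shrinking items.

Our second result removes the hypothesis that values equal sizes.

\begin{theorem}\label{thm:general}
Consider items with arbitrary values, a fee of $\alpha$ times the value for every reservation, and no removal. For $0.474\le\alpha<1/2$, the optimal deterministic competitive ratio is exactly $L(\alpha)$. For all $0<\alpha<1/2$, it is at most
\[
\Bigl(1+\frac{3+1/\lambda}{\lambda+2}\Bigr)L(\alpha),
\qquad\text{where $\lambda>0$ is defined by}\quad
\alpha=\frac{\lambda^2}{2(1+\lambda+\lambda^2)}.
\]
\end{theorem}

The factor in front of $L(\alpha)$ is at most $7/3$ for $\alpha\ge1/6$. For example, the upper bound drops from about $108$ to $39$ at $\alpha=1/3$, and from about $9700$ to the optimal value of about $1298$ at $\alpha=0.48$. We do not determine the exact ratio for $\alpha<0.474$.

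Section~\ref{sec:ub} contains the upper bounds for Theorem~\ref{thm:main} and Section~\ref{sec:lb} the matching lower bounds. Section~\ref{sec:general} treats arbitrary values, and Section~\ref{sec:further} lists open problems.

\subsection{Preliminaries}

An instance is a sequence of items in $(0,1]$, which we identify with their sizes. We write $|K|$ for the total size of a set $K$ of items. When an item arrives, the algorithm packs it if there is room and it wishes to, or reserves it, or rejects it. At any time it may remove a packed item $y$ at cost $\gamma y$, and that item is then lost. After the last item, it may add reserved items that fit. A reserved item $y$ costs $\alpha y$ if it ends up in the knapsack and $\beta y$ otherwise. The \emph{gain} is the final content of the knapsack minus all costs. An algorithm is \emph{$\rho$-competitive} if its (expected) gain is at least $\opt/\rho$ on every instance.

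It is convenient to treat packing and reserving alike. An item that is not rejected is \emph{held} under a \emph{contract} $(a,b)$. Per unit of size, it contributes $a$ to the gain if it ends up in the knapsack and $-b$ otherwise. Packing is the contract $(1,\gamma)$, and reserving is the contract $(1-\alpha,\beta)$. Let $H$ be the set of items held so far, including removed ones, let $(a_y,b_y)$ be the contract of $y\in H$, and put
\[
W=\sum_{y\in H}a_y\,y,\qquad \Lambda=\sum_{y\in H}b_y\,y .
\]
Given a target ratio $\rho\ge2$, we write $g=1/\rho$ and call a contract \emph{admissible} if
\[
\max\{1-a,\ b\}\le(\rho-1)a .
\]
The condition on $1-a$ is equivalent to $a\ge g$. Packing is admissible if and only if $\rho\ge1+\gamma$, and reserving if and only if $\rho\ge\rho_0$.

\section{Upper Bounds}\label{sec:ub}

All bounds in this section use Algorithm~\ref{alg:main} and differ only in the choice of contracts. Collecting items until a gain of $g$ can be secured is the strategy of \cite{BBFHLR}. For $K\subseteq H$, let $c_K(y)=1-a_y$ if $y\in K$, and $c_K(y)=b_y$ otherwise. Ending with $K$ and a new item $x$ in the knapsack yields the gain
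\[
G(x,K)=x+|K|-C(K),\qquad\text{where } C(K)=\sum_{y\in H}c_K(y)\,y .
\]

\begin{algorithm}[ht]
\caption{Scheme for a target ratio $\rho\ge2$}\label{alg:main}
\begin{algorithmic}[1]
\For{each arriving item $x$}
  \If{some $K\subseteq H$ satisfies $x+|K|\le1$ and $G(x,K)\ge g$}
    \State remove the packed items outside $K$, pack $x$, commit to $K$, and stop\label{l:stop}
  \ElsIf{$x+|H|\le1$}
    \State hold $x$ under an admissible contract\label{l:hold}
  \Else
    \State reject $x$\label{l:reject}
  \EndIf
\EndFor
\State fill the knapsack with all of $H$
\end{algorithmic}
\end{algorithm}

Line~\ref{l:hold} keeps $|H|\le1$, so packing is always feasible there. It is reached only if $G(x,H)=x+W<g$. Hence $W<g$ until the algorithm stops. Writing $W_y$ for the value of $W$ just before $y$ arrives, and using admissibility, we have
\begin{equation}\label{eq:basic}
y+W_y<g\qquad\text{and}\qquad c_K(y)\le(\rho-1)a_y\qquad\text{for all } y\in H,\ K\subseteq H.
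\end{equation}
The analysis rests on two lemmas.

\begin{lemma}\label{lem:frame}
Suppose that, whenever an item $x$ is rejected in line~\ref{l:reject},
\begin{enumerate}
\item[(R1)] $x>1/2$, and
\item[(R2)] $x+|K|\le\rho W$ for all $K\subseteq H$ with $x+|K|\le1$.
\end{enumerate}
Then Algorithm~\ref{alg:main} is $\rho$-competitive.
\end{lemma}

\begin{proof}
If line~\ref{l:stop} is reached, the gain is at least $g\ge\opt/\rho$. Otherwise the gain is the final value of $W$. Every held item satisfies $y\le\rho a_y y$, which settles the case that an optimal solution contains no rejected item. If it does, then by (R1) it contains exactly one, say $x$. By (R2), the item $x$ and the earlier items of this solution have total size at most $\rho$ times the value of $W$ at that time. Each later item $y$ of the solution adds at least $y$ to $\rho W$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $x+|H|>1$, and let $y_1,\dots,y_m$ be any ordering of $H$. Form $K$ greedily, keeping each $y_i$ that fits together with $x$ and the items kept before. If $d=y_j$ is the last item that is not kept, then
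\[
G(x,K)>1-(1+b_d)\,d-\sum_{i<j}c_K(y_i)\,y_i .
\]
\end{lemma}

\begin{proof}
The item $x$ and the items kept before $d$ have total size greater than $1-d$. The items after $d$ are all kept, so their contribution to the gain is nonnegative.
\end{proof}

\subsection{Upper Bound for a Single Contract}

\begin{theorem}\label{thm:single}
Let $(a,b)$ be an admissible contract with $1+b\le(\rho-1)\max\{1,\rho a-b\}$. If Algorithm~\ref{alg:main} always uses this contract, it is $\rho$-competitive.
\end{theorem}

\begin{proof}
Suppose that $x$ is rejected. Apply Lemma~\ref{lem:greedy} with the items in order of decreasing size, and let $Y=y_1+\dots+y_{j-1}$. If $z$ is the last of $y_1,\dots,y_j$ to have arrived, then \eqref{eq:basic} gives $z+a(Y+d-z)<g$. Since $z\ge d$ and $a\le1$, we get
\[
d+aY<g .
\]
If $1+b\le\rho-1$, then $G(x,K)>1-(\rho-1)(d+aY)>g$, and the algorithm would have stopped. In this case, no item is ever rejected in line~\ref{l:reject}. We may therefore assume
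\begin{equation}\label{eq:single}
1+b\le(\rho-1)(\rho a-b),\qquad\text{or equivalently,}\qquad b\le(\rho-1)a-g .
\end{equation}

For (R1), assume $x\le1/2$. Since $y_1<g\le1/2$, the item $y_1$ is kept. We have $y_1\ge d$ and $c_K(y_1)=(\rho-1)a-(\rho a-1)$. Hence
\begin{align*}
G(x,K)&>1-(1+b)d-(\rho-1)aY+(\rho a-1)d\\
&>g+(\rho+\rho a-3-b)\,d\\
&\ge g+(\rho+a+g-3)\,d &&\text{by \eqref{eq:single}}\\
&\ge g &&\text{as $a\ge g$ and $\rho+2/\rho\ge3$,}
\end{align*}
which is a contradiction.

For (R2), we may take $K$ to be an inclusion-maximal set that fits with $x$. Let $\Delta=H\setminus K$, which is nonempty. By maximality, and because the algorithm did not stop,
\[
1-|\Delta|<x+|K|<g+C(K).
\]
Admissibility gives $1-a\le(\rho-1)a\le(\rho-1)(\rho a-1+a)$. Together with \eqref{eq:single}, this yields
\begin{align*}
1-g&<(1-a)|K|+(1+b)|\Delta|\\
&\le(\rho-1)\bigl((\rho a-1+a)|K|+(\rho a-b)|\Delta|\bigr)=(\rho-1)\bigl(\rho W-C(K)\bigr).
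\end{align*}
As $1-g=(\rho-1)g$, we conclude that $x+|K|<g+C(K)<\rho W$.
\end{proof}

\subsection{Upper Bound for Mixed Contracts}

The benefit of using both mechanisms was found in \cite{BKSSW26}. We choose between them by comparing the new item with the gain that is still missing.

\begin{theorem}\label{thm:mixed}
Let both contracts be admissible, and let $1+\beta\le(\rho-1)(\rho-\gamma)$. Suppose that line~\ref{l:hold} reserves $x$ if $(1+\beta)x\le(\rho-1)(g-W)$ and packs it otherwise. Then Algorithm~\ref{alg:main} is $\rho$-competitive.
\end{theorem}

\begin{proof}
Suppose that $x$ is rejected. Apply Lemma~\ref{lem:greedy} with the packed items first, followed by the reserved items in order of arrival. Assume that $x\le1/2$ or that no item is packed. The packed items have total size at most $W<1/2$, so they are all kept, at no cost. Thus $d$ is reserved, and the reservation rule and \eqref{eq:basic} give
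\[
G(x,K)>1-(\rho-1)(g-W_d)-(\rho-1)W_d=g ,
\]
a contradiction. This proves (R1) and shows that $H$ contains a packed item $z$. Since $z$ was not reserved,
\[
(\rho-\gamma)z\ge\frac{(1+\beta)z}{\rho-1}>g-W_z .
\]
Now let $K\subseteq H$ be any set that fits with $x$, and consider
\[
\rho W-C(K)=\sum_{y\in H}\bigl(\rho a_y-c_K(y)\bigr)y .
\]
The coefficient of each $y$ is at least $a_y$, and that of $z$ is at least $\rho-\gamma$. The sum is therefore at least $W_z+(\rho-\gamma)z>g$. Hence $x+|K|<g+C(K)<\rho W$, which is (R2).
\end{proof}

These two theorems give the deterministic upper bound of Theorem~\ref{thm:main}. Let $\rho=\rho^*$.
\begin{itemize}
\item If $\rho\ge\rrem$, then $\rho(\rho-1-\gamma)\ge1$. So packing is admissible, and Theorem~\ref{thm:single} applies to it.
\item If $\rho\ge\rho_0$ and $\rho\ge\min\{2+\beta,\rres\}$, then Theorem~\ref{thm:single} applies to reserving.
\item Otherwise $\rho\ge\rho_0$ and $\rmix\le\rho<2+\beta$. Then $\rho-\gamma>1$, so both contracts are admissible, and Theorem~\ref{thm:mixed} applies.
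\end{itemize}

\section{Lower Bounds}\label{sec:lb}

We begin with a bound of $2$ that holds even with randomization, and then turn to ratios above $2$.

\subsection{Tight Lower Bound for Randomized Algorithms}

The decreasing sequence in the next proof is the one used in \cite{BBFHLR} against deterministic algorithms. We add an averaging argument.

\begin{theorem}\label{thm:rand}
If $\beta,\gamma>0$, no randomized algorithm has a competitive ratio below $2$.
\end{theorem}

\begin{proof}
Fix a small $\delta>0$ and a large $N$, and let $x_k=1/2+\delta/k$. Let $q_k$ be the probability that the algorithm holds $x_k$ after seeing $x_1,\dots,x_k$. On the instance $x_1,\dots,x_N$, at most one item ends up in the knapsack, and every other held item costs at least $m/2$, where $m=\min\{\beta,\gamma\}$. A competitive algorithm has positive expected gain, so $\sum_{k\le N}q_k\le1+2/m$.

Choose $k$ with $q_k\le(1+2/m)/N$, and present $x_1,\dots,x_k,1-x_k$. The optimum is $1$, and the last two items are the only pair that fits. The expected gain is thus at most $1/2+\delta+q_k$, which is arbitrarily close to $1/2$.
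\end{proof}

B\"ockenhauer, Komm, Kr\'alovi\v{c}, and Rossmanith \cite{BKKR14} give a $2$-competitive randomized algorithm that neither reserves nor removes. This completes the randomized part of Theorem~\ref{thm:main}.

\subsection{Tight Lower Bound for Ratios Above 2}

Fix $\rho$ with $2\le\rho<\rho^*$. We show that no deterministic algorithm is $\rho$-competitive. We may assume $\gamma<\infty$, since an algorithm without removal works for every $\gamma$, and $\rho^*$ is the same for $\gamma=\infty$ as for all sufficiently large finite $\gamma$. Let
\[
\kappa=\max\{1,\ \rho-\gamma,\ \rho(1-\alpha)-\beta\}.
\]

\begin{lemma}\label{lem:kappa}
Every admissible contract $(a,b)$ satisfies $1+b>(\rho-1)\kappa$. Moreover, $\kappa<3/2$, and $\kappa=1$ if neither contract is admissible.
\end{lemma}

\begin{proof}
A contract with $\rho a-b>1$ has $a>g$ and $b<\rho a-1\le(\rho-1)a$, so it is admissible. This proves the last claim.

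From $\rho<\rrem<2+\gamma$ we get $1+\gamma>(\rho-1)\max\{1,\rho-\gamma\}$. This gives the first claim if reserving is not admissible. If it is, then $\rho\ge\rho_0$, so $\rho<\min\{2+\beta,\rres,\rmix\}$, which says that $1+\beta>(\rho-1)\kappa$. The claim for packing follows from this if $\gamma\ge\beta$, and from $\kappa=\max\{1,\rho-\gamma\}$ if $\gamma<\beta$.

Finally, if $\kappa=\rho a-b>1$, then adding $(\rho-1)\kappa<1+b$ and $\kappa\le\rho-b$ gives $\kappa<1+1/\rho\le3/2$.
\end{proof}

By Lemma~\ref{lem:kappa}, we can fix $t\in(2/3,1/\kappa)$ so close to $1/\kappa$ that
\begin{align}
(\rho a-b)\,t&<1&&\text{for both contracts,}\label{eq:t1}\\
(1+b)\,t&>\rho-1&&\text{for every admissible contract,}\label{eq:t2}\\
\gamma t&>\rho-1&&\text{if neither contract is admissible.}\label{eq:t3}
\end{align}
If the instance ends now, the gain of the algorithm is at most
\[
\Gamma=\max_{K\subseteq H,\ |K|\le1}\Bigl(\sum_{y\in K}a_y y-\sum_{y\in H\setminus K}b_y y\Bigr)\le W .
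\]
Let $X=\min\{1,g+\Lambda\}$. We call a position \emph{critical} if
\[
\text{(i) } X>1-tg,\qquad
\text{(ii) } X+y>1\text{ for all } y\in H,\qquad
\text{(iii) } \rho\,\Gamma<X .
\]
The following lemma iterates the idea behind the four-item strategy of \cite{BBFHLR}.

\begin{lemma}\label{lem:critical}
From a critical position, the adversary can force a gain below $\opt/\rho$.
\end{lemma}

\begin{proof}
Present an item $x<X$ so close to $X$ that (i)--(iii) hold with $x$ in place of $X$. Note that $x>1/2$. If $x$ is rejected, the instance ends, and the gain is at most $\Gamma<x/\rho\le\opt/\rho$.

Suppose that $x$ is held under the contract $(a,b)$. We claim that the new position is critical. We have $X'=\min\{1,g+\Lambda+bx\}\ge X$, so (i) and (ii) persist. Since $x$ fits with no earlier held item, $\Gamma'=\max\{\Gamma-bx,\ ax-\Lambda\}$. For (iii), it remains to show that $\rho(ax-\Lambda)<X'$. From $\Lambda>x-g$ we obtain $\rho(ax-\Lambda)<1$, and also
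\begin{align*}
g+\Lambda+bx-\rho(ax-\Lambda)&>x\bigl(1+\rho-(\rho a-b)\bigr)-1\\
&>(1-tg)(1+\rho-1/t)-1&&\text{by (i) and \eqref{eq:t1}}\\
&=g\bigl((\rho-t)(\rho-1/t)-t\bigr)\\
&\ge g\bigl((2-t)(2-1/t)-t\bigr)=\frac{g(1-t)(3t-2)}{t}>0 .
\end{align*}
The adversary can therefore repeat this step. All but at most one of the items held in these steps cost at least $\min\{\beta,\gamma\}/2$ each. If the algorithm never rejects, its gain eventually becomes negative.
\end{proof}

\begin{theorem}\label{thm:lb}
No deterministic algorithm is $\rho$-competitive for any $\rho<\rho^*$.
\end{theorem}

\begin{proof}
The case $\rho<2$ is Theorem~\ref{thm:rand}, so let $\rho\ge2$. The adversary plays in rounds. At the start of each round, we will have
\[
w:=g-W>0\qquad\text{and}\qquad\Lambda\ge(\rho-1)W,
\]
as we do initially. In a round, the adversary presents copies of $d=tw$ until one is held. If $\lfloor1/d\rfloor$ copies are rejected, then $\opt>1-d$ and the gain is at most $g-w<g(1-d)$, so the adversary has won. Since $w$ never increases, $d$ is no larger than any item held before. Suppose that a copy is held under the contract $(a,b)$.

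\emph{Case 1: The contract is admissible.} By \eqref{eq:t2}, the new value $\Lambda'$ satisfies
\[
g+\Lambda'\ge1-(\rho-1)w+btw>1-tw=1-d .
\]
This gives (i) and (ii). By $at<1$ and \eqref{eq:t1},
\[
\rho\,\Gamma'\le\rho W'=1-\rho w+\rho atw<\min\{1,\ 1-(\rho-1)w+btw\}\le X' .
\]
The position is critical, and Lemma~\ref{lem:critical} applies.

\emph{Case 2: The contract is not admissible, and $1-\alpha\ge g$.} Both contracts have $a\ge g$, so $b>(\rho-1)a$. Thus $\Lambda-(\rho-1)W$ strictly increases, and $w$ is multiplied by $1-at\in(0,1-gt]$. The adversary starts the next round. If this case keeps occurring, then $W$ tends to $g$, while $\Lambda-(\rho-1)W$ stays above a positive constant. Eventually $\Lambda>(\rho-1)g=1-g$. Then $X=1$ and $\Gamma\le W<g$, so the position is critical.

\emph{Case 3: The contract is not admissible, and $1-\alpha<g$.} For such $\alpha$, Case~2 never occurs, so we are in the first round and $d=tg$. If $d$ was reserved, the instance ends with gain at most $(1-\alpha)d<\opt/\rho$. If $d$ was packed, then neither contract is admissible, and \eqref{eq:t3} gives $\Lambda=\gamma tg>1-g$. Again the position is critical.
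\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Items with Arbitrary Values}\label{sec:general}

An item is now a pair $(s,v)$ of a size $s\in(0,1]$ and a value $v>0$, and its \emph{density} is $v/s$. Reserving it costs $\alpha v$, and there is no removal. We write $s(A)$ and $v(A)$ for the total size and value of a set $A$. With $\lambda$ as in Theorem~\ref{thm:general}, a direct calculation gives
\[
L:=L(\alpha)=2(1+\lambda+\lambda^2)=(1+\lambda)^2+(1+\lambda^2)\qquad\text{and}\qquad\alpha L=\lambda^2 .
\]
Our algorithms only reserve and reject, and at the end they pack the reserve optimally. Let $T$ be the total value of the reserve and $V$ the value of its best packing. The gain is $V-\alpha T$, so being $L$-competitive means that
\begin{equation}\label{eq:goal}
\opt+\lambda^2T\le LV .
\end{equation}

\subsection{Tight Upper Bound for $0.474\le\alpha<1/2$}

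In this range we have $\lambda\ge19$. Let $\sigma=1/\lambda$ and $\tau=3\sigma/2$. An item is \emph{small} if $s\le\sigma$, \emph{huge} if $s>1-\sigma$, and \emph{medium} otherwise. Let $\omega(s)=1$ for huge items and $\omega(s)=s$ for medium ones.

Algorithm~\ref{alg:general} runs two independent rules. The rule for medium and huge items is a geometric threshold, as in \cite{BG25} and in the buyback problem \cite{BHK09}. The rule for small items resembles the exponential prices of \cite{ZCL08}. It deliberately ignores the other items, so it reserves small items even when they are worth very little in comparison. This allows a huge item to be rejected at a threshold that does not depend on its exact size.

\begin{algorithm}[ht]
\caption{Competitive ratio $L(\alpha)$ for $\lambda\ge19$}\label{alg:general}
\begin{algorithmic}[1]
\State $S:=\emptyset$; $J:=0$
\For{each arriving item $(s,v)$}
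  \If{the item is small}
    \State let $\theta$ be the largest $u\ge0$ with $\sum_{y\in S}\min\{v_y,\,us_y\}\ge\tau u$
    \State if $v>\theta s$, reserve the item and add it to $S$; otherwise reject it
  \Else
    \State if $v>\lambda J\,\omega(s)$, reserve the item and add $v$ to $J$; otherwise reject it
  \EndIf
\EndFor
\State pack the reserve optimally
\end{algorithmic}
\end{algorithm}

Both $\theta$ and $J$ are nondecreasing over time. From now on, $S$ and $J$ denote their final values, and $\theta$ is computed from the final $S$. By continuity, $\sum_{y\in S}\min\{v_y,\theta s_y\}=\tau\theta$. Sort $S$ by decreasing density, and let $S_z$ be the longest prefix of total size at most $z$.

\begin{lemma}\label{lem:tail}
For $z\ge\tau$, we have $v(S\setminus S_z)\le\tau\theta\,e^{-(z-\sigma)/(\tau+\sigma)}$.
\end{lemma}

\begin{proof}
We first show that, for every $u>0$, the items of $S$ with density at most $u$ have total value at most $(\tau+\sigma)u$. When the last of them arrived, the threshold was below $u$. By the definition of the threshold, the earlier ones have total value below $\tau u$. The last one has value at most $\sigma u$.

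Number the items of $S$ in sorted order, and put $m_i=\min\{v_i,\theta s_i\}$ and $M_i=\sum_{j\ge i}m_j$, so that $M_1=\tau\theta$. If item $i$ has density above $\theta$, then $m_i=\theta s_i\ge M_is_i/\tau$. Otherwise $m_i=v_i$, and the first paragraph gives $M_i\le(\tau+\sigma)v_i/s_i$. In both cases,
\[
M_{i+1}\le M_i\Bigl(1-\frac{s_i}{\tau+\sigma}\Bigr)\le M_i\,e^{-s_i/(\tau+\sigma)} .
\]
By the definition of $\theta$, the items of density above $\theta$ have total size at most $\tau$, so they lie in $S_z$. Hence $m_i=v_i$ outside $S_z$. If $S_z\ne S$, then $s(S_z)>z-\sigma$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:exact}
For $\lambda\ge19$, Algorithm~\ref{alg:general} is $L(\alpha)$-competitive.
\end{theorem}

\begin{proof}
Let $D=v(S_1)\le V$ and $P=v(S)-\tau\theta=\sum_{y\in S}\max\{0,v_y-\theta s_y\}$. The function $(1+\lambda^2)e^{-2(\lambda-1)/5}$ is decreasing for $\lambda\ge19$ and is below $1/3$ at $19$. Lemma~\ref{lem:tail} with $z=1$ therefore gives $(1+\lambda^2)(v(S)-D)\le\tau\theta/3=\sigma\theta/2$, and so
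\begin{equation}\label{eq:small}
P+\sigma\theta+\lambda^2v(S)=(1+\lambda^2)v(S)-\sigma\theta/2\le(1+\lambda^2)D .
\end{equation}
Since $\tau\theta\le v(S)$, the same lemma with $z=4\sigma\le1/2$ gives
\begin{equation}\label{eq:top}
v(S_{4\sigma})\ge(1-e^{-6/5})\,v(S)\ge\tfrac23v(S).
\end{equation}
In particular, $D\ge\frac23\tau\theta=\theta/\lambda$.

Next we bound $\opt$. Rejected small items have density at most $\theta$, so any set of small items of total size at most $z$ has value at most $P+\theta z$. Every medium or huge item satisfies $v\le\lambda J\omega(s)$. For a rejected one, this follows from the rule, and for a reserved one from $v\le J$ and $\lambda\omega(s)\ge1$. If an optimal solution contains a huge item, its other items have total size below $\sigma$, and $\opt\le\lambda J+P+\sigma\theta$. If it does not, then $\opt\le P+\max\{\lambda J,\theta\}$. With $T=J+v(S)$ and \eqref{eq:small}, we obtain in both cases
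\[
\opt+\lambda^2T\le(\lambda+\lambda^2)\max\{J,\theta/\lambda\}+(1+\lambda^2)D .
\]
If $J\le\theta/\lambda$, the maximum is at most $D\le V$, and \eqref{eq:goal} follows. Otherwise, let $(s,B)$ be the last medium or huge item that was reserved. The rule gives $J\le B\bigl(1+1/(\lambda\omega(s))\bigr)$. We bound $E=(\lambda+\lambda^2)J+(1+\lambda^2)D$ in three cases.
\begin{enumerate}
\item The item is huge. Then $E\le(1+\lambda)^2B+(1+\lambda^2)D\le LV$.
\item The item is medium and $s\le1/2$. Then $J\le2B$. The item fits together with $S_{4\sigma}$, so $V\ge B+\frac23D$ by \eqref{eq:top}. Hence $E\le L(B+D/2)\le LV$.
\item The item is medium and $s>1/2$. Then $J\le(1+2/\lambda)B$. Next-fit splits $S_{4\sigma}$ into at most seven sets of size at most $\sigma$, because any two consecutive sets together exceed $\sigma$. Each set fits with our item, so $V\ge B+\frac2{21}D\ge B+D/(\lambda+2)$. Hence
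\begin{align*}
E&\le(1+\lambda)(2+\lambda)B+(1+\lambda^2)D\\
&\le(1+\lambda)(2+\lambda)V+(\lambda^2-\lambda)D\le LV .
\end{align*}
\end{enumerate}
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Upper Bound for $0<\alpha<1/2$}

\begin{theorem}\label{thm:allalpha}
Let $k=2+1/\lambda$ and $q=\lambda+2+k$. The algorithm that reserves $(s,v)$ if and only if $v>qsV$, for the current value of $V$, has a competitive ratio of at most $L\cdot(\lambda+5+1/\lambda)/(\lambda+2)$.
\end{theorem}

\begin{proof}
Rejected items have density at most $qV$, so $\opt\le(q+1)V=(\lambda+5+1/\lambda)V$. Since $1-\alpha k=(\lambda+2)/L$, it suffices to prove $T\le kV$.

Let $y_1,\dots,y_n$ be the reserved items in order of arrival, and let $T_i$ and $V_i$ refer to the first $i$ of them. A block $A=\{y_{i+1},\dots,y_j\}$ with $s(A)\le1$ satisfies
\begin{equation}\label{eq:block}
V_j\ge v(A)\ge q\,s(A)\,V_i .
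\end{equation}
We use induction on $n$. If all items fit together, then $T=V$. Otherwise, let $A$ be the longest suffix that fits, and let $y_i$ precede it. If $q\,s(A)\ge2$, then $V_i\le V/2$ and $T\le kV_i+V\le kV$.

So assume $s(A)<2/q$. Then $s_i>1-2/q$, and \eqref{eq:block} gives $V\ge(q-2)V_{i-1}=(\lambda+k)V_{i-1}$. Let $A'=\{y_{j+1},\dots,y_{i-1}\}$ be the longest such block, possibly empty, that fits together with $A$. Then $T=v_i+v(A\cup A')+T_j\le2V+T_j$, and we are done if $j=0$. Let $j\ge1$. If $q\,s(A')\ge k$, then $T_j\le kV_j\le V_{i-1}$. Otherwise $s_j>1-(2+k)/q=\lambda/q$, so $v_j\ge\lambda V_{j-1}$ and
\[
T_j\le v_j+kV_{j-1}\le(1+k/\lambda)V_{i-1} .
\]
In both cases, $T_j\le(1+k/\lambda)V/(\lambda+k)=V/\lambda$. Thus $T\le kV$.
\end{proof}

\subsection{Lower Bound for $0<\alpha<1/2$}

The following bound and its construction are due to Burjons and Gehnen. We include a short proof to keep Theorem~\ref{thm:general} self-contained.

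\begin{theorem}[\cite{BG25}]\label{thm:bg}
Every deterministic algorithm has a competitive ratio of at least $L(\alpha)$.
\end{theorem}

\begin{proof}
Consider a $\rho$-competitive algorithm. It puts nothing into the knapsack before the end, since an item of size $1$ and enormous value could follow. Fix $0<\eta<\alpha$ and $0<\varepsilon_0<\varepsilon_1<\dots<1/(\rho+1)$, and present the items $z_n=(1-\varepsilon_n,(1+\eta)^n)$. The algorithm must reserve $z_0$ and infinitely many further items. Let $B_1<B_2<\cdots$ be their values, and let $r_i=(B_1+\dots+B_i)/B_i$. The gain is always positive, so $r_i<1/\alpha$.

Suppose that $z_n$ is rejected while $B_i$ is the last reserved value. The adversary could then present copies of $(\varepsilon_n,B_i)$. More than $\rho$ of them fit together, so one must be reserved, and the instance ends there. This copy fits with $z_n$ but with no reserved item. Hence $(1+\eta)^n+B_i\le\rho B_i(1-\alpha-\alpha r_i)$. It follows that
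\[
B_{i+1}/B_i\le c(r_i),\qquad\text{where } c(r)=(1+\eta)\max\{1,\ \rho(1-\alpha-\alpha r)-1\}.
\]
Thus $r_{i+1}\ge h(r_i)$ for the continuous increasing function $h(r)=1+r/c(r)$. The iterates of $h$ starting from $r_1=1$ increase and stay below $1/\alpha$. They converge to a fixed point $r=1+1/\ell\le1/\alpha$ with $c(r)=1+\ell$. As $\ell>\alpha>\eta$, the second term attains the maximum in $c(r)$, and
\[
(1+\eta)\,\rho\,(1-2\alpha-\alpha/\ell)\ge2+\ell\ge2+2\lambda-\lambda^2/\ell=L\,(1-2\alpha-\alpha/\ell).
\]
The first inequality shows that the last factor is positive. Letting $\eta\to0$ gives $\rho\ge L$.
\end{proof}

Theorems~\ref{thm:exact}, \ref{thm:allalpha}, and~\ref{thm:bg} together prove Theorem~\ref{thm:general}.

\section{Further Work}\label{sec:further}

The main question left open is whether $L(\alpha)$ is the optimal ratio for arbitrary values on the whole interval $0<\alpha<1/2$. Our proof needs the small items that no longer fit to be worth only an $O(1/\lambda^2)$ fraction of those that do. Lemma~\ref{lem:tail} provides this only for large $\lambda$.

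For the simple knapsack problem, Theorem~\ref{thm:main} excludes free cancellation and free removal, where ratios below $2$ occur. Free removal is understood for $\beta=\alpha$ \cite{BGLMR23}, but not for distinct fees. The model of \cite{BBFHLR} in which the fee depends on the peak size of the reserve is not covered by our results either.

\end{document}
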